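\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\divisor}{div}
\DeclareMathOperator{\length}{length}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\fa}{\mathfrak{a}}

\begin{document}
\title{Ruled surfaces and relations among 1-cycles on cubic hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of M.~Shen's relations between a curve, or a pair of
curves, on a smooth cubic hypersurface $X$ and its secant lines. The chords
whose third point on $X$ lies in a fixed hyperplane sweep out a ruled
surface, and the relations come from intersecting this surface with $X$.
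The argument works in every characteristic and does not require the curves
to be in general position.
\end{abstract}

\maketitle

\section{Introduction}
Fix a smooth cubic hypersurface $X\subset\PP^n_k$, $n\geq4$, over an
algebraically closed field, and write $h$ for the hyperplane class. Shen
\cite{shen} discovered that a curve on $X$ is related in $\CH_1(X)$ to its
secant lines, the lines on $X$ that meet it twice. In the simplest case $C$
is smooth of degree $e$ and genus $g$, its secant lines $E_i$ are simple,
and
\[
(2e-3)C+\sum E_i=\big(\tfrac12(e-1)(3e-4)-2g\big)h^{n-2}.
\]
For disjoint curves $C_1,C_2$ of degrees $e_1,e_2$, the lines $E_i$ on $X$
that meet both satisfy
\[
2e_2C_1+2e_1C_2+\sum E_i=3e_1e_2\,h^{n-2}.
\]
The full statement, \cite[Theorem 4.2]{shen}, allows multiplicities and
singular or reducible curves, and it has a third relation for a line
meeting a curve. We reprove it as Theorem \ref{main}.

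Here is the idea for a single curve. A chord of $C$ that does not lie on
$X$ meets $X$ in a third point. Take a general hyperplane $H$, and let $C'$
be the curve of third points that lie in $H$. Consider two surfaces: the
ruled surface $R$ swept out by the corresponding chords, and the section
$T$ by $H$ of the threefold of all chords. Every secant line is a ruling of
$R$. The cone over $C$ with vertex at a general point $x\in C$ has degree
$e-1$, so it meets $X\cap H$ in $3(e-1)$ points. Of these, $e$ lie on $C$,
which leaves $2e-3$ rulings of $R$ through $x$. Hence
\[
X\cdot R=(2e-3)C+\sum E_i+C',\qquad X\cdot T=C'.
\]
The relation is the difference of these two equalities of cycles. The
multiplicities are settled by factoring one linear form (Lemma \ref{key}).

The proof in \cite{shen} first assumes that all secant lines are simple. It
shows that the residue surface, formed by the third points, is a smooth
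blow-up, and finds the class of the exceptional divisor from the adjunction
formula and the Chern classes of secant bundles. Other curves are then
reached by attaching very free rational curves and smoothing. The later
proofs, which treat other fields or cycles of higher dimension, also rest on
a blow-up: that of \cite[Theorem 2.2]{shen-pt} on the one just described,
and those of \cite[Proposition 4.2]{shen-univ}, \cite{mboro} and \cite{lyu}
on the geometry of the Hilbert square of $X$ due to Galkin--Shinder
\cite{gs} and Voisin \cite{voisin}. We need none of these steps.

Several ideas below are borrowed. The bundle of chords, the residue surface
and the scheme of secant lines come from \cite[\S4]{hrs} and
\cite[\S3]{shen}. Lemma \ref{key} replaces Shen's formula for the
exceptional divisor \cite[Propositions 3.6 and 3.12]{shen} by an identity of
cycles that holds however singular the residue surface is. The class of our
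curve $\Gamma$ is computed as in \cite[\S2]{shen-pt}, where disjoint cycles
in general position are treated. Mboro \cite[\S1]{mboro} obtains a different
relation by intersecting $X$ with a variety ruled by osculating lines. The
closing steps of Section 4, specialization and subtraction, are Shen's. No
result of these papers is used in the proof.

Section 2 proves one relation for an arbitrary family of chords. Section 3
evaluates it on the three families that occur in the theorem. Section 4
states the theorem and completes its proof.

\medskip
\noindent\textbf{Notations and conventions:}\\
1. $G$ is the Grassmannian of lines in $\PP^n$, and $F$ is the cubic form
defining $X$;\\
2. curves and surfaces may be disconnected, and the genus of a curve $C$ is
$1-\chi(\calO_C)$;\\
3. in a relation, a curve stands for its fundamental 1-cycle;\\
4. we use the projection formula \cite[Proposition 2.3(c)]{ful}: for a
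proper morphism $f$, a Cartier divisor $A$ on the target and a cycle
$\gamma$ on the source, $f_*(f^*A\cdot\gamma)=A\cdot f_*\gamma$ in the Chow
group of $|A|\cap f(|\gamma|)$.

\section{The ruled surface of a family of chords}

\begin{defn}
A \textit{family of chords} of a reduced curve $C\subset X$ consists of
smooth projective surfaces $\Sigma$, $Q$ and morphisms
\[
\varphi:\Sigma\to G,\qquad \rho:Q\to\Sigma,\qquad p:Q\to C,
\]
such that $p(q)$ lies on the line $\varphi(\rho(q))$ for every $q\in Q$. We
require that $\rho$ be generically finite on each component of $Q$ and of
degree 2 over each component of $\Sigma$, and that $p$ take two distinct
values on a general fiber of $\rho$.
\end{defn}

Thus $\Sigma$ parameterizes chords and $Q$ parameterizes their endpoints.
Let $\pi:P\to\Sigma$ be the pull-back of the universal line, let
$f:P\to\PP^n$ be the natural map, and put $\xi=f^*h$. The map
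$(\rho,p):Q\to P$ is birational onto a reduced divisor $D$ of degree 2 on
the fibers of $\pi$. We define two divisor classes on $\Sigma$:
\[
\lambda=\pi_*(\xi^2),\qquad \fa=\pi_*(D\cdot\xi)=\rho_*p^*h .
\]
The class $\lambda$ is the pull-back of the Pl\"ucker class, since it
represents the chords that meet a linear space of codimension 2.

As $f^*F$ vanishes on $D$, it is the product of the equation of $D$ and a
section $\ell$ of a line bundle of degree 1 on the fibers. Locally on
$\Sigma$, in homogeneous fiber coordinates $u,v$, we have
\[
\ell=\alpha u+\beta v,\qquad \alpha,\beta\in\calO_\Sigma .
\]

\begin{defn}
The \textit{secant scheme} $Z\subset\Sigma$ is defined by $\alpha=\beta=0$.
The \textit{secant lines} are the lines $E_z=\varphi(z)$ with $z\in Z$. If
$Z$ is finite, the \textit{secant cycle} is
$\sigma=\sum_{z\in Z}\length(\calO_{Z,z})\,E_z$.
\end{defn}

Secant lines lie on $X$. Conversely, if $\varphi(z)\subset X$ and
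$\pi^{-1}(z)\not\subset D$, then $z\in Z$.

Assume for the rest of this section that $Z$ is finite. Then
$f^*X=D+S$, where $S=\divisor(\ell)$, and every component of $D$ or $S$
dominates a component of $\Sigma$. Choose a hyperplane $H$ that contains no
secant line, no component of $C$, and the image of no component of $D$ or
$S$. Put
\[
T=f^*H,\qquad \Gamma=\pi_*(S\cdot T),\qquad R=\pi^*\Gamma .
\]
The divisors $T$ and $R$ meet $D$ and $S$ properly, so all four
intersections are well-defined 1-cycles on $P$.

\begin{lem}\label{key}
We have $S\cdot R=S\cdot T+\pi^*[Z]$ as cycles.
\end{lem}

\begin{proof}
Over $\Sigma\setminus Z$ the divisor $S$ is a section of $\pi$. There both
$S\cdot R$ and $S\cdot T$ are the lift of $\Gamma$ to this section.

Now work over a small neighborhood of a point $z\in Z$. Since $H$ does not
contain $E_z$, we can take the equation of $H$ as the fiber coordinate $v$.
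Then $S\cap T$ is defined by $v=\alpha=0$, so $\Gamma$ and $R$ are defined by
$\alpha=0$. On $R$ we therefore have
\[
\ell=\beta v .
\]
The factor $v$ cuts out $S\cdot T$ on $R$, and the factor $\beta$ cuts out
$\pi^*[Z]$.
\end{proof}

For a divisor class $\theta$ on $Q$, the push-forward $p_*\theta$ is a
well-defined 1-cycle on $C$. Its coefficient along a component of $C$ is the
degree of $\theta$ on the fiber of $p$ over a general point of that
component.

\begin{prop}\label{formula}
The 2-cycle $W=f_*(R-T)$ on $\PP^n$ meets $X$ properly, and
\[
X\cdot W=p_*\rho^*(3\lambda-\fa)+\sigma,\qquad
\deg W=2\lambda^2-\tfrac12\lambda\cdot\fa .
\]
In particular the cycle $p_*\rho^*(3\lambda-\fa)+\sigma$ has class
$(2\lambda^2-\frac12\lambda\cdot\fa)\,h^{n-2}$ in $\CH_1(X)$.
\end{prop}

\begin{proof}
The class of $\Gamma$ is $\pi_*((3\xi-D)\cdot\xi)=3\lambda-\fa$. By Lemma
\ref{key},
\[
f^*X\cdot(R-T)=D\cdot R-D\cdot T+\pi^*[Z].
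\]
Apply $f_*$. The set $X\cap f(R\cup T)$ has dimension at most 1, so the
projection formula turns the left side into the cycle $X\cdot W$. On the
right, $f_*(D\cdot R)=p_*\rho^*\Gamma$, the cycle $D\cdot T$ is contracted
to the finite set $C\cap H$, and $f_*\pi^*[Z]=\sigma$. This gives the first
equality.

The class $2\xi-D$ has degree 0 on the fibers of $\pi$, so it equals
$\pi^*\mu$, where $\mu=\pi_*(\xi\cdot(2\xi-D))=2\lambda-\fa$. Since
$f(D)\subset C$, we have $\xi^2\cdot D=0$, and hence
$2\xi^3=\xi^2\cdot\pi^*\mu=\lambda\cdot\mu$. Thus
\[
\deg W=\xi^2\cdot(R-T)
=\lambda\cdot(3\lambda-\fa)-\tfrac12\lambda\cdot(2\lambda-\fa)
=2\lambda^2-\tfrac12\lambda\cdot\fa .
\]
Finally, $W$ is rationally equivalent on $\PP^n$ to $\deg W$ times a plane.
\end{proof}

\section{Chords of curves}
Let $\tilde C_1,\tilde C_2$ be the normalizations of two reduced curves on
$X$, possibly equal. We write $h_1,h_2$ for the pull-backs of $h$ from the
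two factors to $\tilde C_1\times\tilde C_2$ and to its blow-ups. The
Pl\"ucker coordinates of the line joining two points are the $2\times2$
minors of their coordinate matrix. They are sections of $h_1+h_2$, and their
common zero scheme is the inverse image of the diagonal of
$\PP^n\times\PP^n$. Once this scheme is made a divisor, they define a
morphism to $G$.

\subsection{Chords of a single curve}\label{single}
Let $C\subset X$ be a curve of degree $e$ and genus $g$, with $r\geq0$ nodes
and no other singularities, such that no component is a line. On
$\tilde C\times\tilde C$ the zero scheme of the minors is the disjoint union
of the diagonal $\Delta$ and $2r$ reduced points. Let $Q$ be the blow-up at
these points, with total exceptional divisor $\epsilon$, and let $p:Q\to C$
be given by the first projection. Let $\rho:Q\to\Sigma$ be the quotient by
the exchange of factors. The surface $\Sigma$ is smooth, being the blow-up
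of the symmetric square of $\tilde C$ at $r$ points. The morphism $Q\to G$
descends to $\Sigma$, and we obtain a family of chords with
\[
\rho^*\lambda=h_1+h_2-\Delta-\epsilon,\qquad \fa=\rho_*h_1,\qquad
\rho^*\fa=h_1+h_2 .
\]
The class $\rho^*(3\lambda-\fa)=2h_1+2h_2-3\Delta-3\epsilon$ has degree
$2e-3$ on a general fiber of $p$. From $h_1\cdot h_2=e^2$,
$h_i\cdot\Delta=e$, $\Delta^2=2(1-g+r)$ and $\epsilon^2=-2r$ we get
\[
2\lambda^2=(\rho^*\lambda)^2=2(e-1)^2-2g,\qquad
\lambda\cdot\fa=\rho^*\lambda\cdot h_1=e(e-1).
\]
Therefore
\begin{equation}\label{num1}
p_*\rho^*(3\lambda-\fa)=(2e-3)C,\qquad
2\lambda^2-\tfrac12\lambda\cdot\fa=\tfrac12(e-1)(3e-4)-2g .
\end{equation}

\subsection{Chords of a pair of curves}\label{pair}
Let $C_1,C_2\subset X$ be reduced curves of degrees $e_1,e_2$. Suppose that
they meet in exactly $r$ points, at which both are smooth and have distinct
tangent lines. Suppose also that no component passing through one of these
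points is a line. The minors vanish at $r$ reduced points of
$\tilde C_1\times\tilde C_2$. Let $\Sigma$ be the blow-up at these points,
with total exceptional divisor $\epsilon$. Take $Q=\Sigma\sqcup\Sigma$, and
let $p$ project the first copy to $C_1$ and the second to $C_2$. This is a
family of chords of $C_1\cup C_2$ with
\[
\lambda=h_1+h_2-\epsilon,\qquad \fa=h_1+h_2 .
\]
So $3\lambda-\fa=2h_1+2h_2-3\epsilon$, $\lambda^2=2e_1e_2-r$ and
$\lambda\cdot\fa=2e_1e_2$. Therefore
\begin{equation}\label{num2}
p_*\rho^*(3\lambda-\fa)=2e_2C_1+2e_1C_2,\qquad
2\lambda^2-\tfrac12\lambda\cdot\fa=3e_1e_2-2r .
\end{equation}

\subsection{Chords of a line and a curve meeting it}\label{line}
Let $L\subset X$ be a line and $C\subset X$ an integral curve of degree
$e\geq2$. Suppose that they meet transversally at a single point $x$, smooth
on $C$. The construction of \S\ref{pair}, with $C_1=L$ and $C_2=C$, still
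gives a family of chords, whose surface we now call $\Sigma_0$. The strict
transform $\tilde L$ of $L\times\{x\}$ is a $(-1)$-curve on which the chord
is constantly $L$. Let $\kappa:\Sigma_0\to\Sigma$ contract it, and keep
$Q=\Sigma_0\sqcup\Sigma_0$ and $p$. Since $(h_1+h_2)\cdot\tilde L=1$, the new
family has
\[
\kappa^*\lambda=h_1+h_2-\epsilon,\qquad \kappa^*\fa=h_1+h_2+\tilde L .
\]
The term $\tilde L$ does not affect $\lambda\cdot\fa$. It projects
isomorphically to $L$, and to a point of $C$. So \eqref{num2}, with
$e_1=r=1$, becomes
\begin{equation}\label{num3}
p_*\rho^*(3\lambda-\fa)=(2e-1)L+2C,\qquad
2\lambda^2-\tfrac12\lambda\cdot\fa=3e-2 .
\end{equation}
The fiber of $\Sigma$ over $y\in\tilde C$ is the pencil of lines through $y$
in the plane spanned by $L$ and $y$ (by $L$ and the tangent line of $C$, if
$y=x$). The scheme $Z$ picks out the lines contained in the conic residual
to $L$ in that plane. In particular $L$ is a secant line exactly when the
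plane at $x$ is tangent to $X$ along $L$, as in
\cite[Definition 3.1]{shen}.

\medskip
In all three families $\varphi$ has finite fibers. Indeed, the curves in
$\epsilon$ have $\lambda$-degree 1, and a chord meets the given curves in a
finite set, except for the chord $L$ of \S\ref{line}, where $\tilde L$ has
been contracted. So $Z$ is finite as soon as there are finitely many secant
lines. We then call $\sigma$ the \textit{ordinary secant cycle} of the curve
or pair. For smooth irreducible curves, the schemes $Z$ of \S\ref{single}
and \S\ref{pair} are Shen's schemes $B_C$ and $B_{C_1,C_2}$, and the
multiplicities in $\sigma$ are those of
\cite[Definitions 3.5 and 3.11]{shen}.

\section{Relations among 1-cycles}
Shen's theorem also covers generalized secant lines, which are obtained by
taking limits and differences.

\begin{defn}\label{generalized}
(i) Let $\mathscr{C}\subset X\times B$ be a flat family of curves over a
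smooth connected curve $B$, whose general member has an ordinary secant
cycle. Let $\mathscr{Y}$ be a 2-cycle on $X\times B$, with all components
dominating $B$, whose general fiber is that secant cycle. For any
$b_0\in B$, the fiber $\mathscr{Y}_{b_0}$ is a \textit{generalized secant
cycle} of the curve $\mathscr{C}_{b_0}$, which may be arbitrarily singular or
non-reduced. The same definition applies to families of pairs as in
\S\ref{pair} or \S\ref{line}, with $r$ fixed.

(ii) If $C_1\cup C_2$, $C_1$ and $C_2$ have secant cycles, ordinary or as in
(i), then $\sigma(C_1\cup C_2)-\sigma(C_1)-\sigma(C_2)$ is also called a
generalized secant cycle of the pair $(C_1,C_2)$. For a line $L$ meeting a
curve $C$, we use $\sigma(L\cup C)-\sigma(C)$.
\end{defn}

\begin{thm}[Shen]\label{main}
Let $X\subset\PP^n_k$ be a smooth cubic hypersurface of dimension at least 3.
In each of the following cases, let $\sum a_iE_i$ be an ordinary or
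generalized secant cycle of the curve or pair. Then the stated relation holds
in $\CH_1(X)$.

(a) For a curve $C$ of degree $e$ and genus $g$, other than a line,
\[
(2e-3)C+\sum a_iE_i=\big(\tfrac12(e-1)(3e-4)-2g\big)h^{n-2}.
\]

(b) For curves $C_1,C_2$ of degrees $e_1,e_2$ whose intersection consists of
$r$ transversal crossings at smooth points, none of them on a component that
is a line,
\[
2e_2C_1+2e_1C_2+\sum a_iE_i=(3e_1e_2-2r)h^{n-2}.
\]

(c) For a line $L$ and an irreducible curve $C$ of degree $e\geq 2$ that meet
transversally in one point,
\[
(2e-1)L+2C+\sum a_iE_i=(3e-2)h^{n-2}.
\]
\end{thm}

\begin{proof}
For ordinary secant cycles, substitute \eqref{num1}, \eqref{num2} and
\eqref{num3} into Proposition \ref{formula}.

Next take a limit as in Definition \ref{generalized}(i). We may complete $B$
and close up the cycles. The left sides of the relation are the fibers
$\mathscr{Z}_b$ of a 2-cycle $\mathscr{Z}$ on $X\times B$; in case (a),
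$\mathscr{Z}=(2e-3)\mathscr{C}+\mathscr{Y}$. By flatness the right side
$mh^{n-2}$ does not depend on $b$, and the relation holds for $b$ in a dense
open set $U$. Choose a rational function $t$ on $B$ with
$\divisor(t)=b_0-\sum n_jb_j$ and all $b_j\in U$. Then $\sum n_j=1$. Pull $t$
back to the components of $\mathscr{Z}$ and push its divisor forward to $X$.
This gives
\[
\mathscr{Z}_{b_0}=\sum n_j\mathscr{Z}_{b_j}=mh^{n-2}\quad\text{in }\CH_1(X).
\]

It remains to treat the differences of Definition \ref{generalized}(ii). The
coefficient on the right of (a) is $\frac12(3e^2-7e)+2\chi(\calO_C)$, and
$\chi(\calO_{C_1\cup C_2})=\chi(\calO_{C_1})+\chi(\calO_{C_2})-r$. So (b) is
relation (a) for $C_1\cup C_2$ minus relations (a) for $C_1$ and $C_2$.
Likewise $L\cup C$ has degree $e+1$ and the same genus as $C$, so (c) is
relation (a) for $L\cup C$ minus relation (a) for $C$.
\end{proof}

\begin{rmk}
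We compare the statement with that of \cite{shen}. The curves there are
connected, which we do not need. The condition $e\geq2$ in (c) is implicit
there, since the proof applies (a) to $C$.

In \cite[Definition 4.1]{shen}, $\mathcal{H}$ is the normalized reduced
Hilbert scheme of curves on $X$, and $Y\subset X\times\mathcal{H}$ is the
closure of the union of the secant lines of the well-positioned curves,
those whose secant lines are all simple. The generalized secant lines of $C$
are the components of the fiber $Y_{[C]}$, and pairs are treated by
subtraction. To recover Definition \ref{generalized}(i), map a smooth curve
$B$ to $\mathcal{H}$ so that $b_0$ goes to $[C]$ and the general point goes
to a well-positioned curve. Let $\mathscr{Y}$ be the reduced closure of the
union of the secant lines of the general members. Their secant schemes are
reduced, hence \'etale over an open subset of $B$, so the general fiber of
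$\mathscr{Y}$ is the secant cycle.

We take the multiplicities to be those of $\mathscr{Y}_{b_0}$, which is how
they enter Shen's proof. His definition is worded in terms of the generic
lengths of $Y_{[C]}$. Nothing is lost by our reading. The scheme
$\mathscr{Y}_{b_0}$ is contained in $Y_{[C]}$, so each length is at least the
corresponding multiplicity. If some length were larger, relation (a) written
with lengths would be false, because its two sides would have different
degrees.
\end{rmk}

\begin{rmk}
Taking degrees in Theorem \ref{main} gives the numbers of secant lines found
in \cite{hrs} and \cite{shen}. They are $\frac52e(e-3)+6-6g$,
$5e_1e_2-6r$ and $5e-5$ in the three cases.
\end{rmk}

\begin{thebibliography}{9}
\bibitem{ful} W. Fulton, \textit{Intersection theory}, 2nd ed.,
Springer, 1998.

\bibitem{gs} S. Galkin and E. Shinder, \textit{The Fano variety of lines and
rationality problem for a cubic hypersurface}, arXiv:1405.5154.

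\bibitem{hrs} J. Harris, M. Roth and J. Starr, \textit{Curves of small degree
on cubic threefolds}, arXiv:math/0202067.

\bibitem{lyu} R. Lyu, \textit{Cylinder maps of algebraic cycles on cubic
hypersurfaces}, arXiv:1810.12394.

\bibitem{mboro} R. Mboro, \textit{Remarks on the $\CH_2$ of cubic
hypersurfaces}, arXiv:1701.04488.

\bibitem{shen} M. Shen, \textit{On relations among 1-cycles on cubic
hypersurfaces}, J. Algebraic Geom. \textbf{23} (2014), 539--569;
arXiv:1102.2550.

\bibitem{shen-pt} M. Shen, \textit{Prym-Tjurin constructions on cubic
hypersurfaces}, Doc. Math. \textbf{19} (2014), 867--903.

\bibitem{shen-univ} M. Shen, \textit{Rationality, universal generation and
the integral Hodge conjecture}, arXiv:1602.07331.

\bibitem{voisin} C. Voisin, \textit{On the universal $\CH_0$ group of cubic
hypersurfaces}, arXiv:1407.7261.
\end{thebibliography}

\end{document}
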